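\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kb}{\overline{k}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trop}{\operatorname{trop}}
\newcommand{\Res}{\operatorname{R}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\begin{document}
\title[Amitsur's problem for tori]{Amitsur's problem for torsors under
algebraic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

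\begin{abstract}
We show that two torsors under an algebraic torus which generate the same
subgroup of its Galois cohomology need not be birational, even if they are
stably birational. Thus Amitsur's conjecture on Severi--Brauer varieties does
not extend to arbitrary tori. The examples have dimension $24$ and exist over
suitable number fields and over $\C(s,t)$. They come from a complete
birational classification of the torsors under a torus whose character group
is the Leech lattice.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a field and $T$ a torus over $k$. For $x\in H^1(k,T)$ denote by
$X_x$ the corresponding torsor. If $x$ and $y$ generate the same subgroup,
then the power maps of $T$ give morphisms $X_x\to X_y$ and $X_y\to X_x$, so the
two varieties have points over the same extensions of $k$. By \emph{Amitsur's
problem for $T$} we mean the question whether they are birational.

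For a separable extension $K/k$ and $T=\Res_{K/k}\Gm/\Gm$ one has
$H^1(k,T)=\Br(K/k)$, and $X_x$ is open in the Severi--Brauer variety of class
$x$ and dimension $[K:k]-1$. For these tori a positive answer is Amitsur's
conjecture~\cite{Amitsur}. Amitsur proved it for cyclic algebras, and further
cases are due to Roquette~\cite{Roquette}, Tregub~\cite{Tregub} and
Krashen~\cite{Krashen}, among others. The varieties in question are always
stably birational, so the conjecture is a cancellation statement.

We show that for general tori the answer is negative, and that it stays
negative if stable birationality is assumed. Over suitable number fields, and
over $\C(s,t)$, we construct a torus $T$ of dimension $24$ and a class $x$ of
order $13$ such that the twelve torsors $X_x,X_{2x},\dots,X_{12x}$ are stably
birational and fall into exactly six birational classes
(Theorem~\ref{main}). Six is the largest possible number, since
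$X_y\cong X_{-y}$ for every torus. All twelve varieties become isomorphic over
an extension of degree prime to $13$. Amitsur's original conjecture is not
settled here: our estimates do not hold for $\Res_{K/k}\Gm/\Gm$.

The character group of $T$ is the Leech lattice, and the Galois group acts
through its full isometry group. We prove that every birational map between
torsors under this torus is an isomorphism (Theorem~\ref{rigid}). The proof
follows the Noether--Fano method of Segre, Manin and Iskovskikh, for which we
refer to Corti~\cite{Corti}. The closest earlier results known to us are in
small dimension: Kurz and Yasinsky~\cite{KY} treat sextic del Pezzo surfaces,
which compactify torsors under two-dimensional tori, and Cheltsov, Dubouloz
and Kishimoto~\cite{CDK} treat toric Fano threefolds with a group action.

The singularities of linear systems are controlled by a statement on
generators of multiplier ideals on a torus (Proposition~\ref{gen}). It is
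modelled on the description of test ideals by Frobenius roots, due to Blickle,
Musta\c{t}\u{a} and Smith~\cite{BMS}. The idea of deducing rigidity from Nadel
vanishing and a shortage of sections is taken from Stibitz and
Zhuang~\cite{SZ,Zhuang}. Centers of codimension two are excluded by a counting
argument on their tropicalizations.

\subsection*{Conventions:}
From now on $k$ has characteristic zero and $\kb$ is an algebraic closure.
Morphisms and birational maps of $k$-varieties are defined over $k$, whereas
divisors and valuations are taken over $\kb$. The \emph{norm} of a vector $m$
is $|m|^2=(m,m)$. The \emph{support} of a Laurent polynomial $\sum a_m\chi^m$
is the set of $m$ with $a_m\ne0$, and its \emph{Newton polytope} is the convex
hull of the support.

\section{The Leech lattice}
\label{leech}
Let $\Lambda$ be the Leech lattice and $G=\mathrm{Co}_0$ its isometry group.
We use the following standard facts. For the first three see~\cite{CS}
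and~\cite{Atlas}; the last is due to Huffman and Sloane~\cite{HS}.

\begin{thm}\label{facts}\leavevmode
\begin{enumerate}
\item The lattice $\Lambda$ is even and unimodular of rank $24$, with minimal
norm $4$. It has $196560$ vectors of norm $4$ and $16773120$ of norm $6$.
Both $0$ and $-1$ occur as inner products of two vectors of norm $4$.
\item The group $G$ contains $-1$ and acts absolutely irreducibly on
$\Lambda_\Q$. It is transitive on the vectors of each of the norms $4$, $6$
and $8$.
\item The order of $G$ is divisible by $13$ and not by $13^2$. An element of
order $13$ fixes no nonzero vector.
\item There is no nonzero $G$-invariant harmonic polynomial which is
homogeneous of degree $1,\dots,11$.
\end{enumerate}
\end{thm}

For nonzero $u,m\in\Lambda$ put $p(u,m)=\max_{\gamma\in G}(\gamma u,m)$.

\begin{lem}\label{pairing}
If one of $u,m$ has norm $4$ and the other has norm $6$, then $p(u,m)=3$. In
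all other cases $p(u,m)\ge4$.
\end{lem}
\begin{proof}
By (4), a polynomial of degree at most $11$ has the same mean on a $G$-orbit
as on the sphere containing it. On the unit sphere of $\R^{24}$ the tenth
moment of a coordinate is $9/32$ times the eighth. As $-1\in G$ we obtain
\[
p(u,m)^2\ \ge\ \frac{\sum_\gamma(\gamma u,m)^{10}}{\sum_\gamma(\gamma u,m)^{8}}
\ =\ \frac9{32}\,|u|^2|m|^2 .
\]
Hence $p(u,m)>3$ if $|u|^2|m|^2>32$. Up to symmetry this leaves the pairs of
norms $(4,4)$, $(4,8)$ and $(4,6)$, for which $p$ depends only on the norms.
Let $u,u'$ have norm $4$. For the first pair take $m=u$. For the second take
$m=u+u'$ with $(u,u')=0$. In both cases $(u,m)=4$. For the third, $m=u+u'$
with $(u,u')=-1$ gives $p\ge3$, and $|\gamma u-m|^2\ge4$ gives $p\le3$.
\end{proof}

\begin{lem}\label{plane}
A sublattice $\Pi\subset\Lambda$ of rank at most two contains at most six
nonzero vectors of norm at most $6$.
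\end{lem}
\begin{proof}
Nonzero vectors of $2\Lambda$ have norm at least $16$. So the vectors in
question are nonzero in $\Pi/2\Pi$. If two of them, $m$ and $m'$, have the
same image, then $m\pm m'\in2\Lambda$ and $|m+m'|^2+|m-m'|^2\le24$, whence
$m'=\pm m$.
\end{proof}

\section{Multiplier ideals on a torus}
\label{mult}
Let $M$ be a lattice of rank $n$ and $\mathbb{T}=\operatorname{Spec}\kb[M]$.
For $0\ne f\in\kb[M]$ and a rational number $s>0$, let $\J(f^s)\subset\kb[M]$
be the multiplier ideal of the divisor $s\dv f$ on $\mathbb{T}$. Its zero set
is the locus where $(\mathbb{T},s\dv f)$ is not klt.

We need three general results.
\begin{itemize}
\item Multiplier ideals commute with smooth pull-back
(\cite[Section~9.5]{Laz}).
\item Let $Y$ be smooth and projective of dimension $n$, let $H$ be very
ample, $F$ an effective $\Q$-divisor, and $B$ a divisor with $B-F$ nef and
big. Then $\cO(K_Y+B+nH)\otimes\J(F)$ is globally generated. This is a
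consequence of Nadel vanishing (\cite[Section~9.4]{Laz}).
\item Let $S$ be a smooth divisor in a smooth variety $Y$, and $F$ an
effective $\Q$-divisor with no component in $S$. If $(S,F|_S)$ is log
canonical, then $(Y,S+F)$ is log canonical near $S$ (inversion of
adjunction,~\cite{Kawakita}).
\end{itemize}

\begin{prop}\label{gen}
Let $\Delta\subset M_\R$ be a lattice polytope with $0$ in its interior, let
$f\neq0$ be supported in $\Delta$, and let $t>s$. Then $\J(f^s)$ is generated
by Laurent polynomials each of which is supported in a real translate of
$t\Delta$.
\end{prop}
\begin{proof}
Choose a smooth projective toric variety $Y\supset\mathbb{T}$ on which
$\Delta$ is the polytope of a nef toric divisor $D$. Let $H$ be a very ample
toric divisor, with polytope $\Delta_H$.

For $q\ge1$ let $f_q$ be the pull-back of $f$ under the $q$-th power map of
$\mathbb{T}$. It is a section of $\cO(qD)$; let $F_q$ be its divisor of zeros.
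Apply global generation to $F=sF_q$ and $B=\lceil sq\rceil D+H$, and restrict
to $\mathbb{T}$. Since $-K_Y$ is the toric boundary, which is effective,
$\J(f_q^s)$ has generators supported in
$\lceil sq\rceil\Delta+(n+1)\Delta_H$.

Fix representatives $a$ of $M/qM$. Every $g\in\kb[M]$ has a unique expression
$g=\sum_a\chi^a(g_a)_q$ with $g_a\in\kb[M]$. The power map is \'etale, so
$\J(f_q^s)$ is the extension of $\J(f^s)$. This means that $g\in\J(f_q^s)$ if
and only if all $g_a$ lie in $\J(f^s)$. Consequently the components $g_a$ of
the generators above generate $\J(f^s)$. Each is supported in a translate of
\[
\frac{\lceil sq\rceil}{q}\,\Delta+\frac{n+1}{q}\,\Delta_H ,
\]
and this polytope lies in $t\Delta$ for large $q$.
\end{proof}

Now take $M=\Lambda$, and identify $\Lambda$ with its dual.

\begin{defi}
Let $L/k$ be a Galois extension with group $G$. The associated \emph{Leech
torus} is the $k$-torus $T$ split by $L$ whose character module is $\Lambda$.
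\end{defi}

Let $X$ be a torsor under a Leech torus. A choice of a geometric point
identifies $X_{\kb}$ with $\mathbb{T}$. An automorphism of $\kb/k$ with image
$\gamma\in G$ then sends $\chi^m$ to a nonzero constant multiple of
$\chi^{\gamma m}$. So it transforms supports by $\gamma$.

In particular, the Newton polytope $\Delta$ of a nonconstant $f\in k[X]$ is
$G$-invariant. Hence $\Delta=-\Delta$, and $0$ is an interior point of
$\Delta$ by irreducibility. We put
\[
h(u)=\max_{m\in\Delta}(u,m),\qquad \lambda=\min_{0\ne u\in\Lambda}h(u).
\]
Then $\lambda$ is a positive integer.

\begin{prop}\label{locus}
Let $f\in k[X]$ be nonconstant.
\begin{itemize}
\item[(a)] If $s<3/(2\lambda)$, then $\J(g^s)$ is the unit ideal for every
nonzero $g\in\kb[\Lambda]$ supported in $\Delta$.
\item[(b)] If $s<2/\lambda$, then the zero set of $\J(f^s)$ has no component
of codimension at most two.
\end{itemize}
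\end{prop}
\begin{proof}
Fix $u\ne0$ with $h(u)=\lambda$. If $m\ne0$ is the difference of two lattice
points in a translate of $t\Delta$, then $m\in2t\Delta$, and so
\begin{equation}\label{chord}
p(u,m)\le2t\lambda .
\end{equation}

For (a) choose $s<t<3/(2\lambda)$. By~\eqref{chord} and Lemma~\ref{pairing}, a
translate of $t\Delta$ contains at most one lattice point. So $\J(g^s)$ is
generated by monomials, which are units.

For (b) choose $s<t<2/\lambda$. Let $Z$ be the zero set of $\J(f^s)$, and let
$P$ be the support of one nonzero generator given by Proposition~\ref{gen}.
Every nonzero difference $m$ of points of $P$ has $p(u,m)\le3$. By
Lemma~\ref{pairing} all these differences have the same norm $10-|u|^2$, which
is $4$ or $6$. Thus $P$ is the vertex set of a regular simplex in $\R^{24}$.
It has at most $25$ vertices and at most $300$ edges.

For a subvariety $S\subset\mathbb{T}$, let $\trop S$ be the set of
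$w\in\Lambda_\R$ such that $(w,\cdot)$ attains its minimum at least twice on
the support of each nonzero element of the ideal of $S$. If $S$ is
irreducible, this is the support of a rational fan of dimension $\dim S$
(the Bieri--Groves theorem, see~\cite[Section~3.3]{MS}).

Suppose that $Z$ has a component $S$ of codimension at most two. Let $\tau$ be
a cone of maximal dimension in $\trop S$ and put $\Pi=\tau^\perp\cap\Lambda$.
This lattice has rank at most two. Since $f$ is defined over $k$, all Galois
conjugates of $S$ lie in $Z$. Hence for every $\gamma\in G$ the cone
$\gamma\tau$ lies in the union of the hyperplanes orthogonal to the edges of
$P$, and therefore in one of them. In other words, for every $\gamma$ there is
an edge vector $m$ of $P$ with $\gamma^{-1}m\in\Pi$.

The orbit of an edge vector has at least $196560$ elements, and at most six of
them lie in $\Pi$ by Lemma~\ref{plane}. So the proportion of $\gamma\in G$
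with this property is at most $300\cdot6/196560<1$, a contradiction.
\end{proof}

\section{Birational maps between torsors}
\label{bir}
\begin{thm}\label{rigid}
Let $X$ and $X'$ be torsors under a Leech torus $T$. Then every birational map
$\phi:X\dashrightarrow X'$ is an isomorphism.
\end{thm}

\begin{cor}\label{class}
For $x,y\in H^1(k,T)$ the varieties $X_x$ and $X_y$ are birational if and only
if $y=\pm x$.
\end{cor}
\begin{proof}[Proof of Corollary~\ref{class}]
Inverting the action of $T$ turns $X_x$ into $X_{-x}$. Conversely, a
birational map $\phi$ is an isomorphism by Theorem~\ref{rigid}. On units over
$\kb$ modulo constants it induces an automorphism of $\Lambda$ commuting with
$G$. By absolute irreducibility this is $\pm1$. So $\phi^*\chi^m$ is a
constant multiple of $\chi^{\pm m}$ for all $m$, and
$\phi(t\cdot z)=t^{\pm1}\cdot\phi(z)$. Hence $y=\pm x$.
\end{proof}

We turn to the proof of Theorem~\ref{rigid}. Let $\omega$ be a nonzero
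invariant form of top degree on $X_{\kb}$. For a prime divisor $E$ over
$X_{\kb}$, that is, a normalized divisorial valuation of its function field,
define $A(E)\in\Z$ and $u_E\in\Lambda$ by
\[
A(E)=1+\ord_E\omega,\qquad (u_E,m)=\ord_E\chi^m .
\]
The number $A(E)$ is the log discrepancy of $E$ with respect to any complete
toric variety with its boundary. Thus $A(E)\ge0$, with equality exactly for
the toric valuations. We have $u_E=0$ if and only if $E$ has a center in
$X_{\kb}$. In that case $A(E)$ is the usual log discrepancy. It is at least
the codimension of the center, and it equals $1$ exactly for the prime
divisors of $X_{\kb}$. For a finite-dimensional space $V$ of rational
functions we write $\ord_EV=\min_{f\in V}\ord_Ef$.

\begin{prop}\label{can}
Let $V\subset k[X]$ be a subspace of finite dimension at least two whose
elements have no common factor in $\kb[\Lambda]$. Define $\Delta$, $h$ and
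$\lambda$ by means of a general $f\in V$, and put
\[
\delta(E)=A(E)-1-\frac1\lambda\ord_EV .
\]
Then $\delta(E)\ge0$ for all $E$. Equality holds for the prime divisors of
$X_{\kb}$ and for the toric valuations with $h(u_E)=\lambda$.
\end{prop}
\begin{proof}
For a prime divisor of $X_{\kb}$ we have $A(E)=1$ and $\ord_EV=0$. For a toric
valuation we have $A(E)=0$ and $\ord_EV=-h(u_E)$. This gives the last
assertion.

Choose a smooth projective toric variety $Y$, with boundary $\partial Y$, on
which $\Delta$ defines a nef toric divisor $D$. Put $F=\dv f+D$. On a torus
orbit $O$ the divisor $F$ is cut out, up to a monomial, by the sum $g$ of the
terms of $f$ lying on a certain face of $\Delta$. Here $g\ne0$, and $F|_O$
pulls back to $\dv g$ under the smooth surjection $\mathbb{T}\to O$. By
Proposition~\ref{locus}(a) the pair $(O,sF|_O)$ is klt for $s<3/(2\lambda)$.

Apply inversion of adjunction successively to the components of $\partial Y$
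containing $O$. It shows that $(Y,\partial Y+sF)$ is log canonical near $O$,
and hence everywhere. Since $\ord_EF=\ord_Ef+h(u_E)$, we get in the limit
\[
\ord_EV\le\ord_Ef\le-h(u_E)+\frac{2\lambda}{3}A(E),
\]
that is,
\[
\delta(E)\ \ge\ \frac{A(E)}3-1+\frac{h(u_E)}\lambda .
\]
The right hand side is nonnegative if $u_E\ne0$ or if $A(E)\ge3$.

The case $u_E=0$, $A(E)=2$ remains. Here the center of $E$ has codimension at
most two in $X_{\kb}$. If $\delta(E)<0$, then $\ord_Ef>\lambda$, so
$s\ord_Ef\ge A(E)$ for some rational $s<2/\lambda$. The center then lies in
the zero set of $\J(f^s)$, against Proposition~\ref{locus}(b).
\end{proof}

Now let $\phi:X\dashrightarrow X'$ be birational, and use it to identify the
function fields. Objects attached to $X'$ carry a prime.

For $e\ge1$, the span of the $\chi^{em}$ with $|m|^2=4$ is Galois stable, so
it comes from a subspace $V'\subset k[X']$. Consider the divisor
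$\sum(\ord_EV')E$ on $X_{\kb}$. It is Galois invariant and proportional to
$e$. As $\operatorname{Pic}X_{\kb}=0$, the group $\operatorname{Pic}X$ is
torsion. So we can choose $e$ such that this divisor is $\dv g$ for some
$g\in k(X)^*$. Then $V=g^{-1}V'$ satisfies the hypotheses of
Proposition~\ref{can}.

On $X'$ everything is explicit. By Lemma~\ref{pairing} we have $\lambda'=3e$,
and $h'(u)=\lambda'$ exactly for the vectors of norm $6$. Since $V'$ is
spanned over $\kb$ by monomials,
\[
\delta'(E)=A'(E)-1+\frac{h'(u'_E)}{\lambda'} .
\]
Let $Y'\supset X'_{\kb}$ be the projective toric variety given by the fan over
the faces of the convex hull of the vectors of norm $6$. The formula shows
that $\delta'\ge0$, and that $\delta'(E)=0$ if and only if $E$ is a prime
divisor of $Y'$.

Define $Y\supset X_{\kb}$ in the same way from the convex hull of
$\{u\in\Lambda:h(u)=\lambda\}$. Then $\delta$ vanishes on the prime divisors
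of $Y$. The Galois actions extend to $Y$ and $Y'$, and the boundary divisors
of $Y'$ form a single Galois orbit.

\begin{step}\label{s1}
We have $\delta=\delta'$.
\end{step}
\begin{proof}
Write $\omega'=j\omega$. Then
\begin{equation}\label{diff}
\delta'(E)-\delta(E)=\ord_Ej-\frac1{\lambda'}\ord_Eg
-\Bigl(\frac1{\lambda'}-\frac1\lambda\Bigr)\ord_EV .
\end{equation}
Let $W$ be a smooth projective model dominating $Y$ and $Y'$. Summing over the
prime divisors of $W$, put
\[
B=\sum\delta(E)E,\qquad B'=\sum\delta'(E)E,\qquad N=-\sum(\ord_EV)E .
\]
The divisors $B$ and $B'$ are effective, and they are exceptional over $Y$ and
$Y'$ respectively. By~\eqref{diff}, $B'-B$ is $\Q$-linearly equivalent to
$(1/\lambda'-1/\lambda)N$.

Let $H$ be the pull-back of an ample divisor on $Y$. Then $B\cdot H^{23}=0$
and $B'\cdot H^{23}\ge0$. Moreover $N\cdot H^{23}>0$, because $N$ is the class
of a linear system of positive dimension without fixed components. Hence
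$\lambda'\le\lambda$. An ample divisor on $Y'$ gives the opposite inequality.

Now~\eqref{diff} reads
$\lambda(\delta'(E)-\delta(E))=\ord_E(j^\lambda/g)$. The left hand side is
nonnegative on all prime divisors of the normal projective variety $Y$. So
$j^\lambda/g$ is constant.
\end{proof}

\begin{step}\label{s2}
The map $\phi$ extends to an isomorphism $Y\to Y'$.
\end{step}
\begin{proof}
The group $\operatorname{Pic}X'$ is torsion and the boundary of $Y'$ is one
Galois orbit. So the Galois invariant Weil divisors of $Y'$ span a line modulo
$\Q$-linear equivalence. In particular, every nonzero effective Galois
invariant divisor on $Y'$ has a very ample multiple.

By Step~\ref{s1}, every prime divisor of $Y$ is a prime divisor of $Y'$. Let
$Z$ be the sum of the finitely many remaining prime divisors of $Y'$. It is
Galois invariant. If $Z\ne0$, there is a nonconstant function with poles only
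along $Z$. This function is regular on $Y$, which is impossible. So $\phi$ is
an isomorphism in codimension one.

A Galois invariant effective ample divisor on $Y$ is transformed into a
divisor on $Y'$ with an ample multiple. The two divisors have the same section
ring, and taking $\operatorname{Proj}$ proves the claim.
\end{proof}

\begin{step}
The isomorphism of Step~\ref{s2} maps $X_{\kb}$ onto $X'_{\kb}$.
\end{step}
\begin{proof}
The space of vector fields on the smooth locus of $Y'$ is stable under the
torus. So it is spanned by fields $\chi^m\partial$ with $\partial\ne0$
invariant. Regularity along the boundary divisor of a vector $u$ of norm $6$
requires $(u,m)\ge-1$. If $m\ne0$, then Lemma~\ref{pairing} gives such a $u$
with $(u,m)\le-3$. Hence only invariant fields occur, and the space has
dimension $24$.

The invariant fields of $Y$ also form a space of dimension $24$, so $\phi$
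identifies the two spaces. In both varieties the open orbit is the set of
smooth points at which these fields span the tangent space.
\end{proof}

This proves Theorem~\ref{rigid}.\qed

\section{Torsors of order thirteen}
\label{examples}
Fix $\sigma\in G$ of order $13$, and let $C$ be the subgroup it generates.

\begin{thm}\label{main}
Let $L/k$ be a Galois extension with group $G$ and let $T$ be its Leech torus.
Assume that $L$ has a discrete valuation $w$ which is unramified over $k$ and
has decomposition group $C$. Then there is a class $x\in H^1(k,T)$ of order
$13$. For $a,b$ prime to $13$ the varieties $X_{ax}$ and $X_{bx}$
\begin{itemize}
\item[(a)] become isomorphic over $k'=L^C$, whose degree is prime to $13$,
\item[(b)] are stably birational over $k$,
\item[(c)] are birational over $k$ if and only if $a\equiv\pm b\pmod{13}$.
\end{itemize}
\end{thm}

\begin{cor}\label{fields}
Amitsur's problem has a negative answer for a torus over some number field and
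for a torus over $\C(s,t)$, with stably birational torsors in both cases.
\end{cor}
\begin{proof}[Proof of Corollary~\ref{fields}]
Embed $G$ in a symmetric group, realize the latter by a Galois extension
$L/\Q$, and put $k=L^G$. The Chebotarev density theorem provides $w$.

By the Riemann existence theorem there is a Galois extension $L_0/\C(s)$ with
group $G$. Put $L=L_0(t)$ and $k=\C(s,t)$, and let $\theta$ generate $L_0^C$
over $\C(s)$. Then the order of vanishing at $t=\theta$ is unramified over $k$
and has decomposition group $C$.
\end{proof}

We now prove Theorem~\ref{main}.
\setcounter{step}{0}

\begin{step}
There is a class of order $13$.
\end{step}
\begin{proof}
We have $H^1(k,T)=H^1(G,\Lambda\otimes L^*)$. Since $\sigma$ fixes no nonzero
vector, $1+\sigma+\dots+\sigma^{12}$ kills $\Lambda$. So $\Lambda$ is a module
over the principal ideal domain $\Z[\zeta_{13}]$, free of rank two, and
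$H^1(C,\Lambda)=\Lambda/(1-\sigma)\Lambda\ne0$. Choose
$\nu\in\Lambda$ outside $(1-\sigma)\Lambda$.

The valuation $w$ is the only extension to $L$ of its restriction to $k'$. By
weak approximation there is $f\in k'$ with $w(f)=1$ which is a unit for the
other conjugates of $w$. The assignment $\sigma\mapsto\nu\otimes f$ defines a
class in $H^1(C,\Lambda\otimes L^*)$. Let $x$ be its corestriction to $G$.
Then $13x=0$.

The conjugates of $w$ define an equivariant map $L^*\to\Z[G/C]$. Under this
map and Shapiro's isomorphism
$H^1(G,\Lambda\otimes\Z[G/C])\cong H^1(C,\Lambda)$, the class $x$ goes to the
class of $\nu$. Hence $x\ne0$.
\end{proof}

\begin{step}\label{overk}
The torus $T_{k'}$ is rational, and \textup{(a)} holds.
\end{step}
\begin{proof}
As $\Lambda\cong\Z[\zeta_{13}]^2$, we have $T_{k'}\cong S\times S$ with
$S=\Res_{L/k'}\Gm/\Gm$, which is open in $\mathbb{P}^{12}$.

For (a) we use Amitsur's argument for cyclic algebras. The automorphism
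$\sigma$ of $\Res_{L/k'}\Gm$ is the identity on $\Gm$. So it acts trivially on
$H^1(k',S)\subset\Br(k')$. For $1\le a\le12$ the cyclotomic unit
$1+\sigma+\dots+\sigma^{a-1}$ is therefore an automorphism of $T_{k'}$ which
multiplies $H^1(k',T)$ by $a$. Pushing a torsor forward along an automorphism
does not change the underlying variety.
\end{proof}

\begin{step}
Assertion \textup{(b)} holds.
\end{step}
\begin{proof}
Put $U=\Res_{k'/k}(T_{k'})$ and $Y_a=\Res_{k'/k}((X_{ax})_{k'})$. Then $Y_a$
is a torsor under $U$. By Step~\ref{overk} the torus $U$ is rational, and
$Y_a\cong Y_b$ as varieties.

The canonical morphism $X_{ax}\to Y_a$ trivializes the torsor $Y_a$ over
$X_{ax}$, so $X_{ax}\times Y_a\cong X_{ax}\times U$.

The norm map $U\to T$ sends the class of $Y_a$ to $[k':k]\,ax$. Since $[k':k]$
is prime to $13$, a suitable power of the norm sends it to $ax$. So there is
also a morphism $Y_a\to X_{ax}$, and $X_{ax}\times Y_a\cong T\times Y_a$.
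Together these give
\[
X_{ax}\times U\ \cong\ T\times Y_a\ \cong\ T\times Y_b\ \cong\ X_{bx}\times U .
\qedhere
\]
\end{proof}

Assertion (c) is a special case of Corollary~\ref{class}. This proves
Theorem~\ref{main}.\qed

\begin{rem}
For $\Res_{K/k}\Gm/\Gm$ the character group is a root lattice of type $A$. A
root and a minuscule coweight have $p(u,m)=1$, so the analogue of
Lemma~\ref{pairing} fails. This is why the argument does not reach
Severi--Brauer varieties.
\end{rem}

\end{document}
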